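# A Heat Floor for Quantum Matter in Dwarf Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was proposed in arXiv:0904.4267 that the nuclei in a helium-core dwarf may form a charged condensate, gapped at the plasma frequency $\omega_p$, which holds almost no heat and cools much faster than a crystal. We replace this estimate by inequalities for the exact Hamiltonian of spin-0 nuclei in a rigid background. They assume no particular phase, and they cover constrained metastable states as well as equilibrium. At strong coupling, in an asymptotic range of temperatures far below the gap, the heat per nucleus is at least $(125\pi^3/12-o(1))\,T^4/(\hbar\omega_p)^3$. This is 51% of the heat of the bcc crystal. At all lower temperatures the entropy obeys a $T^3$ lower bound up to a factor $e^{-CT_0/T}$, where $T_0$ is the degeneracy energy and not the plasma gap. Both results bound the faint end of the luminosity function from below.

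## 1. Introduction and Summary

Three energies govern nuclei of mass $m_H$ and charge $Ze$ in a white dwarf core with ion-sphere radius $a$. They are the Coulomb energy $Z^2e^2/a$, the plasma energy $\hbar\omega_p$, and the degeneracy energy $T_0=\hbar^2/m_Ha^2$. Their ratios are $r_s:\sqrt{3r_s}:1$. For helium at $10^6\ \mathrm{g/cm^3}$ one has $r_s\simeq640$, and the energies are about 4.9 keV, 340 eV and 7.7 eV.

Gabadadze and Pirtskhalava [1], building on [2], argued that below $T_c\simeq13\,T_0$ such nuclei enter a long-lived charged condensate. Its bosonic excitations have the gap $\hbar\omega_p$ familiar from the weakly coupled gas [3]. The ionic specific heat then falls like $e^{-\hbar\omega_p/T}$, and the luminosity function drops sharply.

Later work refined this picture. Bedaque, Berkowitz and Cherman [4] found a gapless longitudinal mode due to electron screening, but still obtained a specific heat far below that of a crystal. One-loop studies [5, 6] examined the transition, and [6] concluded that the condensate is probably only metastable at these densities. Stellar models with the ionic heat switched off by hand show a weaker signal than expected [7]. Path-integral equations of state [8] treat the nuclei as distinguishable. These works do not determine how little heat strongly coupled *bosons* can hold.

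The question is delicate because both usual sources of a $T^3$ law are in doubt. With a rigid background there is no longitudinal sound, and a superfluid has no shear waves. We show that shear motion nevertheless stores heat at strong coupling, whatever the phase. To our knowledge no such bound has been published for the charged Bose gas.

The argument has three steps. Thermal currents can be converted to work, so their size bounds the heat from below. Electrostatics limits the frequency of shear currents. Finally, Bose statistics cannot suppress those currents at the relevant wavelengths.

Our results concern the large-$r_s$ regime in which [1] expands. We do not compute the error terms at $r_s\simeq640$, and we neglect electron screening and magnetic forces.

Section 2 states the results. Section 3 proves the bound on the heat, and Section 4 the bound on the entropy at lower temperatures. Section 5 applies them to cooling. The Appendix contains two elementary energy estimates.

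## 2. Equilibrium versus Metastability

Set $\hbar=k_B=m_H=a=1$. Then $T_0=1$, the density is $n=3/4\pi$, and $\omega_p=\sqrt{3r_s}$. We place $N$ bosons on a cubic torus $\Lambda$ of side $L$ and volume $N/n$, with

$$
H=\frac12\sum_ip_i^2+r_sV+U,\qquad V=\sum_{i<j}v(x_{ij}),\qquad v(x)=\frac1{|\Lambda|}\sum_{q\ne0}\frac{4\pi}{q^2}e^{iq\cdot x}. \tag{1}
$$

The state is $\rho=e^{-\beta H}/Z$ on symmetric wavefunctions, with $\beta=1/T$, energy $E(T)$ and entropy $S(T)$.

Equilibrium corresponds to $U=0$. Since the condensate of [1] is meant to be metastable, we also allow a constraint $U$, in the spirit of restricted ensembles [9]. It may be any smooth, real, symmetric, translation-invariant function of $X=(x_1,\dots,x_N)$, for example a penalty on crystalline order. The state $\rho$ is then real and translation invariant.

For each pair $\pm k\ne0$ choose two orthonormal vectors $\mathbf e\perp k$. The shear modes are

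$$
u_\alpha(x)=\sqrt{2/N}\;\mathbf e\cos k\cdot x\quad\text{or}\quad\sqrt{2/N}\;\mathbf e\sin k\cdot x . \tag{2}
$$

Call the state *$\varepsilon$-admissible* if, for every shear mode,

$$
\Big\langle\sum_ip_i^2\Big\rangle\le\varepsilon r_sN,\qquad\langle V\rangle\le\varepsilon N,\qquad\Big\langle\Big(\sum_iu_\alpha(x_i)\cdot\nabla_i\Big)^2U\Big\rangle\le\varepsilon r_sk^2 . \tag{3}
$$

The first two conditions say that the state is cold on the Coulomb scale and has little more potential energy than a uniform condensate. The third says that the constraint supplies little rigidity of its own. In equilibrium, for $r_s\ge1$ and $T\le\omega_p$, all three hold with $\varepsilon=Cr_s^{-1/2}\ln(2+r_s)$; see the Appendix.

**Theorem 1.** *For every $\eta>0$ there are $\varepsilon_1>0$ and $K>1$ with the following property. Suppose the state at temperature $T$ is $\varepsilon_1$-admissible and*

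$$
\varepsilon_1^{-1}\,(T_0\omega_p)^{1/2}\ln(\omega_p/T)\le T\le\varepsilon_1\omega_p . \tag{4}
$$

*Then, for all sufficiently large $N$,*

$$
\min\big\{E(T)-E(T/K),\ TS(T)\big\}\ \ge\ \Big(\frac{125\pi^3}{12}-\eta\Big)\frac{NT^4}{\omega_p^3}. \tag{5}
$$

The coefficient is $323.0$. The harmonic bcc crystal has thermal energy $628\,NT^4/\omega_p^3$ at low temperature [10]. Unless that description of the crystal fails, (5) is therefore within a factor of two of the best possible bound.

At large $r_s$ the temperature $T_c$ of [1] lies below the range (4). The second result reaches it.

**Theorem 2.** *Let $r_s\ge1$ and $0<T\le\omega_p$, and let the state be $\varepsilon$-admissible. For all sufficiently large $N$,*

$$
S(T)\ \ge\ cN\,e^{-CT_0/T}\,(T/\omega_p)^3 . \tag{6}
$$

*The positive constants depend only on an upper bound for $\varepsilon$. In equilibrium they are universal.*

Below, $c$ and $C$ may change from line to line, and $L\to\infty$ is always taken first. With $n_q=\sum_ie^{-iq\cdot x_i}$, the Appendix derives from (3) that

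$$
\Big\langle\sum_{i\ne j}\frac{e^{-|x_{ij}|}}{|x_{ij}|}\Big\rangle+\frac1{|\Lambda|}\sum_{q\ne0}\frac{\langle|n_q|^2\rangle}{q^2(1+q^2)}\le CN . \tag{7}
$$

Covering by small cubes then shows that the mean number of pairs within distance $r\ge1$ is at most $Cr^3N$.

## 3. Shear Currents and their Fluctuations

### Work from currents

A *field* $B=(B_1,\dots,B_N)$ is a bounded Lipschitz function of $X$, covariant under permutations. A one-body field $u$ gives $B_i=u(x_i)$. Define

$$
J_B=\tfrac12\sum_i(B_i\cdot p_i+p_i\cdot B_i),\qquad H_B=H-J_B+\tfrac12|B|^2 .
$$

Thus $H_B$ is $H$ with $p$ replaced by $p-B$. The diamagnetic inequality [11] bounds the absolute value of the kernel of $e^{-\beta H_B}$ by the kernel of $e^{-\beta H}$. For bosons it gives

$$
\operatorname{Tr}e^{-\beta H_B}\le Z(\beta). \tag{8}
$$

Let $E_a$ and $\rho_a$ be the eigenvalues of $H$ and $\rho$. Expanding (8) to second order gives

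$$
\chi(B):=\sum_{a,b}|(J_B)_{ab}|^2\,\frac{\rho_a-\rho_b}{E_b-E_a}\le\langle|B|^2\rangle , \tag{9}
$$

where the quotient means $\beta\rho_a$ when $E_a=E_b$. Gauge invariance gives equality for gradients.

Any positive operator-valued measure $\Pi(dy)$ decomposes $\rho$ through $\rho^{1/2}\Pi(dy)\rho^{1/2}=P(dy)\rho_y$. Choose a field $B_y$ for each outcome, and put

$$
\mathcal W=\int P(dy)\operatorname{Tr}\rho_y\big(J_{B_y}-\tfrac12|B_y|^2\big),\qquad I=S(T)-\int P(dy)S(\rho_y).
$$

By (8) and the Gibbs variational principle at a temperature $T'$,

$$
\operatorname{Tr}\rho_yH_{B_y}-T'S(\rho_y)\ge E(T')-T'S(T').
$$

Average over $y$, and use $I\le S(T)$ and the monotonicity of $S$. This gives

$$
\mathcal W\le TS(T),\qquad \mathcal W\le E(T)-E(T')+T'I\quad(T'\le T). \tag{10}
$$

These are forms of the second law with feedback [12]. The role of (8) is that switching on $B_y$ never lowers the equilibrium free energy.

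### Shear stiffness

For a divergence-free field $u$ define

$$
D(u)=\langle[J_u,[H,J_u]]\rangle=\sum_{a,b}|(J_u)_{ab}|^2(\rho_a-\rho_b)(E_b-E_a).
$$

Write $J_\alpha,\chi_\alpha,D_\alpha$ for the modes (2), and set

$$
c_*^2=\tfrac3{25}r_s,\qquad\text{so that}\qquad c_*=\omega_p/5 .
$$

**Lemma 1.** *Let $\varpi(|k|)\ge0$ be such that $\varpi\,(1-\hat k\hat k)$ is a Schwartz function. As $L\to\infty$,*

$$
\frac1{|\Lambda|}\sum_\alpha\varpi D_\alpha\le2\int\frac{d^3k}{(2\pi)^3}\,\varpi\,k^2\Big[c_*^2\max(1,2k/5)+2\varepsilon r_s\Big]+o(1).
$$

At long wavelengths this is the shear modulus $0.12\,nZ^2e^2/a$ known for static Coulomb solids [13]. We need it as an inequality for arbitrary states and finite $k$.

*Proof.* Differentiate $H$ twice along the flow of $u_\alpha$ and average over translations:

$$
D_\alpha=\frac{k^2}N\Big\langle\sum_i(\mathbf e\cdot p_i)^2\Big\rangle+\frac{r_s}N\Big\langle\sum_{i\ne j}(1-\cos k\cdot x_{ij})\,\partial_{\mathbf e}^2v(x_{ij})\Big\rangle+\Big\langle\Big(\sum_iu_\alpha\cdot\nabla_i\Big)^2U\Big\rangle .
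$$

By (3), the first and last terms give the $\varepsilon$ term.

Let $\mathcal C(x)$ be the periodized inverse Fourier transform of $\varpi(1-\hat k\hat k)$. By Poisson summation, the weighted sum of the middle terms has pair kernel $[\mathcal C(0)-\mathcal C(x)]:\nabla\nabla v$. The matrix $\mathcal C(0)$ is a multiple of the identity, and $\Delta v=4\pi/|\Lambda|$ away from the origin.

In the term containing $\mathcal C(x)$ we may replace $v$ by $1/|x|$. Indeed, their Hessians differ by $O(L^{-3})$ in the fundamental cell, $\mathcal C$ decays rapidly, and (7) controls the pair counts. The error is $o(1)$.

Angular integration now leaves, for each wave number and polarization,

$$
-\frac{r_sk^2}{15}\Big[\frac1N\Big\langle\sum_{i\ne j}Y_k(|x_{ij}|)\Big\rangle-n\hat Y_k(0)\Big], \tag{11}
$$

where, with $j_2$ the spherical Bessel function,

$$
Y_k(r)=\frac{15j_2(kr)}{k^2r^3}=\frac{15}{16}\int_{-1}^1(1-t^2)^2\,\frac{\cos ktr}{r}\,dt .
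$$

The transform of $\cos(\kappa r)/r$ is the principal value of $4\pi/(q^2-\kappa^2)$. Hence $\hat Y_k(q)\ge4\pi/q^2$ for $q>k$. For $s=q/k\le1$,

$$
\hat Y_k(q)=\frac{15\pi}{4k^2}\Big[\frac{10}3-2s^2+\frac{(1-s^2)^2}s\ln\frac{1+s}{1-s}\Big]\ge\frac{5\pi}{k^2}.
$$

In particular $\hat Y_k(0)=20\pi/k^2$, which makes the last term of (11) equal to the background contribution $4\pi nr_s/3$.

We now apply the smearing argument of Onsager and of Lieb and Narnhofer [14]. Let $w(r)$ be $1/r$ minus the interaction of two unit charges spread uniformly over balls of radius $b=\min(1,5/2k)$. Then

$$
w\ge0,\qquad \hat w(q)\le\frac{4\pi}{q^2},\qquad \hat w(q)\le\hat w(0)=\frac{4\pi b^2}5\le\frac{5\pi}{k^2}.
$$

So $Y_k-w$ has a nonnegative transform. Its value at the origin is $6/5b$.

Integrate over $k$ with the given weight, which makes the kernel rapidly decreasing, and periodize, at a further cost $o(1)$. Drop $w$, add the diagonal terms, and retain only the zero Fourier mode. In this integrated sense, the bracket in (11) is at least

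$$
-n\hat w(0)-\frac6{5b}=-\frac{3b^2}5-\frac6{5b}\ge-\frac9{5b}.
$$

Thus (11) is at most $c_*^2k^2/b$. ∎

### Vortex rings

For distinguishable classical particles $\chi_\alpha=1$. In a superfluid it can be close to zero. We exclude this using Feynman's idea that many quantized vortices imitate a smooth flow [15].

**Lemma 2.** *Let $\varepsilon\le1$, $R\to\infty$ and $\beta R\ln^2R\to0$. For each fixed $k_*$, the average of $1-\chi_\alpha$ over the modes with $|k|\le k_*/R$ tends to zero.*

*Proof.* Fix a unit vector $\mathbf e$ and a smooth cutoff $h$, equal to one for $|x|\le3/2$ and zero for $|x|\ge2$. The phase

$$
\varphi(x)=\arg\big(|x|^2-1-ih(x)\,\mathbf e\cdot x\big)\in(-\pi,\pi]
$$

describes a vortex ring on the unit circle normal to $\mathbf e$. It vanishes for $|x|\ge2$ and jumps by $2\pi$ across the unit disc. Its velocity field is

$$
\mathbf a=\nabla\varphi+2\pi\,\mathbf e\,\delta_{\rm disc},\qquad|\mathbf a|\le C/\text{(distance to the ring)}. \tag{12}
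$$

Take $\ell$ rings of radius $R$, with independent centres $\xi_j$ of density $R^{-3}w_0(\xi/R)$. Here $w_0$ is smooth and compactly supported. Their mean velocity is the smooth field

$$
A(x)=\ell R^{-1}(\mathbf a*w_0)(x/R),\qquad\mu:=n\int|A|^2=c_0\ell^2R .
$$

Fix a small $\delta>0$ and choose $\ell$ so that $\beta\mu\to\delta$. The hypothesis gives $\ell/\ln R\to\infty$.

Put $M=\sum_i|A(x_i)|^2$, whose mean is $\mu$. The Fourier transform of $|A|^2$ has squared modulus at most $C\mu^2/[q^2R^2(1+q^2)]$. So (7) gives $\operatorname{Var}M\le C\mu^2/R^2$. The truncated field $B_i=A(x_i)\min(1,\sqrt{2\mu/M})$ therefore satisfies

$$
|B|^2\le2\mu,\qquad\langle|A-B|^2\rangle\le\operatorname{Var}M/\mu=o(\mu). \tag{13}
$$

The vortex cores need a cutoff $r_c=1/(\ell R)$. Let $\vartheta(X)$ be $\pi/2$ if the smallest particle–ring distance is below $r_c$, zero if it exceeds $2r_c$, and linear in between. Define

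$$
\mathcal K_0=\cos\vartheta\;e^{\,i\sum_{i,j}\varphi((x_i-\xi_j)/R)},\qquad\mathcal K_1=\sin\vartheta,\qquad\tilde\rho=\mathbb E_\xi\sum_{s=0,1}\mathcal K_s\rho\,\mathcal K_s^\dagger .
$$

This channel preserves Bose symmetry and is unital, so $S(\tilde\rho)\ge S(\rho)$. Let $\mathcal A$ be the total velocity field of the rings. Since $\rho$ is real,

$$
\operatorname{Tr}\tilde\rho\,(H-J_B)-E=\tfrac12\mathbb E_\xi\Big\langle|\nabla\vartheta|^2+\cos^2\vartheta\,\big(|\mathcal A-B|^2-|B|^2\big)\Big\rangle . \tag{14}
$$

The one-body density is uniform, and each core has volume $O(Rr_c^2)$. Hence

$$
\mathbb E_\xi\langle|\nabla\vartheta|^2\rangle\le C\ell R,\qquad\operatorname{Prob}(\vartheta>0)\le C\ell Rr_c^2\to0 .
$$

On the support of $\cos\vartheta$, each ring's velocity can be replaced by its version with the core of radius $r_c$ removed. Independence of the rings and (12) then give

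$$
\mathbb E_\xi\big\langle\cos^2\vartheta\,|\mathcal A-A|^2\big\rangle\le C\ell R\ln(R/r_c)+C\ell^2r_c^2/R=o(\mu).
$$

The two terms are the variance and the bias from removing the cores. Together with (13), these estimates show that (14) equals $-\mu/2+o(\mu)$.

Set $\Xi(\lambda)=Z^{-1}\operatorname{Tr}e^{-\beta(H-\lambda J_B)}$. The variational principle gives

$$
\Xi(1)\ge1+\tfrac12\beta\mu\,(1-o(1)).
$$

The function $\Xi$ is entire, and it is even by time reversal. Hölder's inequality in the Trotter formula, followed by (8) and (13), gives

$$
|\Xi(\lambda)|\le\Xi(\operatorname{Re}\lambda)\le e^{\beta\mu|\lambda|^2}.
$$

Cauchy's estimate on $|\lambda|=(\beta\mu)^{-1/2}$ yields $\Xi(1)\le1+\frac12\beta\chi(B)+C(\beta\mu)^2$. Thus $\chi(B)\ge\mu(1-C\delta-o(1))$.

Since $\sqrt\chi$ is a seminorm, (9) and (13) transfer this estimate to $A$. The ratio $\chi(A)/\mu$ does not depend on $\ell$, and $\delta$ is arbitrary. Therefore $\chi(A)/\mu\to1$.

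Finally, the quadratic form $n\int|u|^2-\chi(u)$ is translation invariant. By (9) it is given by a matrix multiplier $0\le d(k)\le1$, and gauge invariance gives $d(k)k=0$. Inserting (12), we obtain

$$
\frac{R^3}{|\Lambda|}\sum_k\big|\hat w_0(kR)\,\hat\delta_{\rm disc}(kR)\big|^2\,\mathbf e\cdot d(k)\mathbf e\to0 .
$$

The weight is real analytic and nonzero at the origin, so it vanishes only on a null set. As $d$ is bounded, the average of $\mathbf e\cdot d\,\mathbf e$ over $|k|\le k_*/R$ tends to zero. Sum over three orthogonal ring orientations and use $0\le1-\chi_\alpha\le\operatorname{tr}d(k)$. ∎

### The heat floor

We now prove Theorem 1. Put $R=c_*\beta$ and $x_k=kR/2$. As $\varepsilon_1\to0$, the range (4) gives the hypotheses of Lemma 2.

Fix a smooth function $0\le\sigma\le1$ with compact support in $(0,\infty)$. We use the $m\asymp|\Lambda|/R^3$ modes with $x_k$ in a fixed ball containing that support. Constants may now depend on $\sigma$. Fix also a small $\delta>0$, and take $\varepsilon_1\le\delta^2$.

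*The measurement.* Let $f$ be a smooth, real, radial, normalized packet of radius $s=(\delta T)^{-1/2}$. For $\Pi$, measure every particle in the coherent states $e^{i\pi\cdot x}f(x-z)$. From the results $(z_i,\pi_i)$, record only

$$
y_\alpha=\phi_k^{-1}\sum_iu_\alpha(z_i)\cdot\pi_i+\zeta_\alpha,\qquad\phi_k=\int f^2\cos k\cdot x=1-O(k^2s^2).
$$

The $\zeta_\alpha$ are independent centred Gaussians of variance $\delta T$. Note that $ks\to0$.

The first-moment operator of $y_\alpha$ is exactly $J_\alpha$. For the second moment, use

$$
\int dz\,f(x-z)\,(\mathbf e\cdot p)^2f(x-z)=(\mathbf e\cdot p)^2+\|\partial_{\mathbf e}f\|^2
$$

and average over the sine and cosine modes. With (3) and $k^2r_s\le CT^2$, this gives

$$
\mathbb Ey_\alpha^2\le\langle J_\alpha^2\rangle+C/s^2+Ck^2s^2\varepsilon_1r_s+\delta T\le\langle J_\alpha^2\rangle+C\delta T . \tag{15}
$$

*The feedback field.* Consider the Gram matrix $M_{\alpha\alpha'}=\sum_iu_\alpha(x_i)\cdot u_{\alpha'}(x_i)$. Each entry of $M-1$ is bounded by $(|n_{k-k'}|+|n_{k+k'}|)/N$, with zero wave vectors omitted. Hence (7) gives

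$$
\langle\operatorname{tr}(M-1)^2\rangle\le Cm/R^2 .
$$

Define $B_\alpha=\sum_{\alpha'}u_{\alpha'}[\max(M,1)^{-1/2}]_{\alpha'\alpha}$. These fields have Gram matrix at most one, and

$$
\sum_\alpha|u_\alpha-B_\alpha|^2\le\operatorname{tr}(M-1)^2 .
$$

Take

$$
B_y=\sum_\alpha\lambda_\alpha y_\alpha B_\alpha,\qquad\lambda_\alpha=\sigma(x_k)/\cosh x_k .
$$

Then $|B_y|^2\le\sum_\alpha\lambda_\alpha^2y_\alpha^2$. The linear term in $\mathcal W$ is $\sum_\alpha\lambda_\alpha\operatorname{Tr}(\rho^{1/2}J_\alpha\rho^{1/2}J_{B_\alpha})$.

The geometric mean is at most the logarithmic mean, so $\sqrt{\rho_a\rho_b}\le T(\rho_a-\rho_b)/(E_b-E_a)$. By Cauchy–Schwarz and (9), replacing $B_\alpha$ by $u_\alpha$ in the linear term costs at most

$$
T\sqrt{m\langle\operatorname{tr}(M-1)^2\rangle}\le CmT/R .
$$

Writing $G_\alpha=\operatorname{Tr}(\rho^{1/2}J_\alpha\rho^{1/2}J_\alpha)$, we obtain

$$
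\mathcal W\ge\sum_\alpha\Big[\lambda_\alpha G_\alpha-\tfrac12\lambda_\alpha^2\langle J_\alpha^2\rangle\Big]-mT\,(C\delta+o(1)). \tag{16}
$$

*The sum rules.* Distribute the terms of (9) according to $x=\beta|E_b-E_a|/2$. This defines a positive measure $\nu_\alpha$ of mass $\chi_\alpha$, with

$$
\int x^2d\nu_\alpha=\frac{\beta^2D_\alpha}4,\qquad G_\alpha=T\!\int\!\frac x{\sinh x}\,d\nu_\alpha,\qquad\langle J_\alpha^2\rangle=T\!\int\! x\coth x\,d\nu_\alpha .
$$

We use convexity as in [16]. The product formula for $\sinh$ shows that $x/\sinh x$ is convex and decreasing in $x^2$. The partial-fraction expansion shows that $x\coth x$ is concave and increasing in $x^2$. Hence

$$
\Phi_k(x^2)=\lambda_\alpha\frac x{\sinh x}-\tfrac12\lambda_\alpha^2\,x\coth x
$$

lies above its tangent at $x_k^2$. With $\varpi(k)=-\Phi_k'(x_k^2)\ge0$, the bracket in (16) is at least

$$
T\Big\{\chi_\alpha\big[\Phi_k(x_k^2)+\varpi x_k^2\big]-\tfrac14\varpi\beta^2D_\alpha\Big\}.
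$$

Lemma 2 lets us replace $\chi_\alpha$ by one in the sum. Since $\beta^2c_*^2k^2/4=x_k^2$, Lemma 1 shows that the terms containing $\varpi$ then sum to at least $-o(m)$. Therefore

$$
\mathcal W\ge T\sum_\alpha(2\sigma-\sigma^2)\frac{x_k}{\sinh2x_k}-mT\,(C\delta+o(1)).
$$

As $\sigma$ increases to one, the main term tends to

$$
\frac{|\Lambda|T}{\pi^2R^3}\int_0^\infty\frac{y^3\,dy}{2\sinh y}=\frac{\pi^2|\Lambda|T^4}{16c_*^3}=\frac{125\pi^3}{12}\frac{NT^4}{\omega_p^3}. \tag{17}
$$

This is $15/16$ of the Debye energy of two branches with speed $c_*$.

*The information cost.* By data processing, $I$ is at most the mutual information between the outcomes before and after adding $\zeta$. The capacity bound for Gaussian noise gives

$$
I\le\sum_\alpha\tfrac12\ln(\mathbb Ey_\alpha^2/\delta T)\le C_\delta m .
$$

The last step uses (15), $x\coth x\le1+x^2/3$, Lemma 1 and concavity of the logarithm.

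Apply (10) with $T'=T/K$. Choosing $\sigma$, then $\delta$, then $K$ and $\varepsilon_1$ proves (5). ∎

## 4. Below the Vortex Regime

Below the range (4), vortex rings are too costly. We use instead the fact that the arrangement of the nuclei persists over imaginary time $\beta/2$. This yields two lower bounds on the entropy, one for large shear currents and one for small ones. Together they prove Theorem 2.

### Local flows

Let $u_0=\nabla\times(\frac12h\,\mathbf e\times x)$, where now $h$ is a radial cutoff equal to one for $|x|\le9$ and zero for $|x|\ge10$. This field is divergence free and equals $\mathbf e$ for $|x|\le9$.

For $R\ge1$, place $m\ge cN/R^3$ copies $u_\alpha=u_0((x-z_\alpha)/R)$ in disjoint balls. Their currents $J_\alpha$ commute, and by translation invariance they have a common value $g=\langle|J_\alpha|\rangle$.

Average over $\mathbf e$ and apply Lemma 1. We can then fix an orientation for which $D(u_\alpha)\le Cr_sR$. The inequality $(\sqrt p-\sqrt q)^2\le\frac14(p-q)\ln(p/q)$ gives, in Hilbert–Schmidt norm,

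$$
\Delta^2:=\|[J_\alpha,\rho^{1/2}]\|_2^2\le\beta D(u_\alpha)/4\le C\beta r_sR . \tag{18}
$$

### Large currents

Let $\Pi$ measure the signs $y_\alpha=\pm1$ of the $J_\alpha$, and take $B_y=\lambda\sum_\alpha y_\alpha u_\alpha$. Commuting $J_\alpha$ through $\rho^{1/2}$ gives

$$
\operatorname{Tr}\big(\rho^{1/2}\operatorname{sgn}(J_\alpha)\,\rho^{1/2}J_\alpha\big)\ge g-\Delta .
$$

The function $|B_y|^2$ is independent of $y$ and has mean $C\lambda^2mR^3$. Optimizing $\lambda$ in (10), we find

$$
S\ge cm\,\beta\,(g-\Delta)_+^2/R^3 . \tag{19}
$$

### Persistence of the arrangement

By (7), there is a constant $r_0\le1/4$ such that, on average, at least half the particles have no neighbour within $4r_0$. Let $\psi$ be a smooth probability density supported in the ball of radius $r_0$, and define

$$
\eta_X(z)=\max_i(1-|z-x_i|/r_0)_+,\qquad\tilde\eta_X=\psi*\eta_X,\qquad b_X(z)=\partial_{\mathbf e}\tilde\eta_X(z).
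$$

All $z$-derivatives of $\tilde\eta_X$ are bounded, and $|\nabla_Xb|\le C$. Around each isolated particle $b$ has a fixed nonzero profile, so $\langle b^2\rangle\ge c$.

The kernel $\Psi(X,Y)=\rho^{1/2}(X,Y)$ is real, and $\Psi^2$ is a probability density. Denote its expectation by $\mathbb E$. The measure with weights $\rho_a|b_{aa'}|^2$ at $E_{a'}-E_a$ has mass $\langle b^2\rangle$ and first moment $\frac12\langle|\nabla_Xb|^2\rangle$. Jensen's inequality therefore gives

$$
\mathbb E\,b_X(z)b_Y(z)=\sum_{a,a'}\rho_a|b_{aa'}|^2e^{-\beta(E_{a'}-E_a)/2}\ge\gamma:=c\,e^{-C\beta}. \tag{20}
$$

We may assume $\gamma\le1$. This is how $T_0$ enters the exponent in (6).

### Small currents

The real wavefunctions $\Psi(\cdot,Y)$ decompose $\rho$ into pure states; they are White's typical thermal states [17]. For given $Y$, multiply the normalized state by $\exp(it\sum_\alpha s_\alpha F_\alpha)$. Here the $s_\alpha$ are independent random signs and

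$$
F_\alpha(X,Y)=-\int_{|z-z_\alpha|\le R}\tilde\eta_X(z)\,b_Y(z)\,dz .
$$

Call the resulting mixture $\tilde\rho_Y$. It is bosonic, because $F_\alpha$ is symmetric in $X$.

Only the nearest particle affects $\eta_X(z)$, and only within distance $r_0$. Thus $|\nabla_iF_\alpha|$ is bounded by a constant times the volume of a set assigned to particle $i$. These sets are disjoint, have bounded volume, and lie within $2R$ of $z_\alpha$. It follows that $|\nabla_XF_\alpha|^2\le CR^3$.

The mean energy consequently rises by at most $Ct^2mR^3$. Apply the variational principle to each $\tilde\rho_Y$ and average over $Y$:

$$
S\ge\mathbb E\,S(\tilde\rho_Y)-C\beta t^2mR^3 . \tag{21}
$$

To bound $S(\tilde\rho_Y)$, we recover the signs by measuring the currents, with outcomes $j_\alpha$. Holevo's bound [12], independence of the signs, and Pinsker's inequality give

$$
S(\tilde\rho_Y)\ge\sum_\alpha I(s_\alpha:j_\alpha)\ge\frac12\sum_\alpha\big(\overline{s_\alpha\sin\theta j_\alpha}\big)^2
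$$

for every $\theta$. The bar denotes the average at fixed $Y$. By Jensen's inequality, $\mathbb ES(\tilde\rho_Y)\ge\frac12\sum_\alpha\kappa_\alpha^2$, where $\kappa_\alpha=\mathbb E\,\overline{s_\alpha\sin\theta j_\alpha}$.

The operator $e^{i\theta J_\alpha}$ composes a wavefunction with the volume-preserving flow $X\mapsto X^\theta$ of $u_\alpha$. This flow leaves the other $F_{\alpha'}$ unchanged, so

$$
\kappa_\alpha=\iint\Psi(X,Y)\Psi(X^\theta,Y)\sin(t\,\delta F)\,dX\,dY,\qquad\delta F=F_\alpha(X^\theta,Y)-F_\alpha(X,Y).
$$

For $0<\theta\le1$ the flow translates every particle relevant to $F_\alpha$ by $\theta\mathbf e$. Hence

$$
\delta F=\theta\int_{|z-z_\alpha|\le R}b_Xb_Y\,dz+O(\theta^2R^3),\qquad|\delta F|\le C\theta R^3 .
$$

Moreover, $\|(e^{i\theta J_\alpha}-1)\rho^{1/2}\|_2^2=\langle2-2\cos\theta J_\alpha\rangle\le2\theta g$. Replace $\Psi(X^\theta,Y)$ by $\Psi(X,Y)$ using this estimate, expand the sine, and apply (20). With $\tau=t\theta R^3$, the result is

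$$
\kappa_\alpha\ge\tau\big(c\gamma-C\theta-C\tau^2-C\sqrt{\theta g}\big). \tag{22}
$$

Choose a small constant $c_1$, then a large $C_1$, then a large $C_2$, and set

$$
\tau=c_1\gamma,\qquad\theta=C_1\gamma^{-1}(\beta/R^3)^{1/2},\qquad R=C_2\gamma^{-3}\beta\omega_p .
$$

Since $\beta\omega_p\ge1$ and $\omega_p\ge1$, we have $R\ge1$ and $\theta\le c_1\gamma$. There are two cases.

If $\theta g\le c_1^2\gamma^2$, then (22) gives $\kappa_\alpha\ge c\tau\gamma$. The cost in (21) is $Cm\tau^2\gamma^2/C_1^2$, which is less than half the gain. Thus $S\ge cm\gamma^4$.

Otherwise $g\ge c\gamma^3(R^3/\beta)^{1/2}$. By (18) and the choice of $C_2$, we have $\Delta\le g/2$. Then (19) gives $S\ge cm\gamma^6$.

In both cases

$$
S\ge cN\gamma^6/R^3=cN\gamma^{15}(T/\omega_p)^3,
$$

which is (6). ∎

## 5. White Dwarf Cooling

### Helium White Dwarfs

As in [1], we use Mestel's model [18], with an isothermal core of uniform density and luminosity $\mathcal L\propto T^{7/2}$. The nuclei and electrons contribute additively to the cooling time. The nuclear contribution to the remaining time is

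$$
t_{\rm ion}(T)=\int_0^T\frac{dE(T')}{\mathcal L(T')} .
$$

Suppose Theorem 1 applies throughout $[T_1,T]$. Integrate by parts and use (5) to bound $E(T')-E(0)$ on this interval. This gives

$$
t_{\rm ion}(T)\ge\Big(\frac{125\pi^3}{12}-\eta\Big)\frac{NT^4}{\omega_p^3\,\mathcal L(T)}\Big(8-7\sqrt{T_1/T}\Big). \tag{23}
$$

For the harmonic crystal the corresponding time is $8\times628\,NT^4/[\omega_p^3\mathcal L(T)]$. The range (4) permits $T_1/T\to0$ as $r_s\to\infty$. In this limit the nuclei delay cooling by at least 51% of the crystal's delay, in every admissible phase. The gapped spectrum of [1] would make this ratio tend to zero.

The bound needs no screening. It therefore has a different origin from the contribution of the longitudinal mode of [4], which vanishes as the background becomes rigid.

### Luminosity Function

Let dwarfs form at a constant rate $\dot{\mathcal N}$. The number in a luminosity bin is this rate times the time spent in the bin. By (5), the bin from $\mathcal L(T/K)$ to $\mathcal L(T)$ contains at least

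$$
\dot{\mathcal N}\Big(\frac{125\pi^3}{12}-\eta\Big)\frac{NT^4}{\omega_p^3\,\mathcal L(T)}
$$

stars in addition to those accounted for by electronic heat.

At lower temperatures, let $\phi$ be the number of stars per unit $\ln\mathcal L$, and let $\phi_e$ be its value for the electrons alone. The bosonic ground state is nondegenerate, so $S(0)=0$. Theorem 2 becomes

$$
\int_0^{\mathcal L(T)}(\phi-\phi_e)\,\frac{\mathcal L'}{T'}\,d\ln\mathcal L'=\dot{\mathcal N}S(T)\ge c\,\dot{\mathcal N}N\,e^{-CT_0/T}\Big(\frac T{\omega_p}\Big)^3 . \tag{24}
$$

At the proposed $T_c\simeq13\,T_0$, the entropy per nucleus is thus at least $c\,r_s^{-3/2}$. A plasma gap would give $e^{-0.13\sqrt{r_s}}$, up to powers of $r_s$. For large $r_s$, the luminosity function cannot stay exponentially close to the electron branch below $T_c$.

These conclusions have limits. Equation (24) does not say at which lower temperature the entropy is released. Metastability is covered only in the sense of (1) and (3). For the reference star of [1], $(T_0\omega_p)^{1/2}\simeq50$ eV, $T_c\simeq100$ eV and $\omega_p\simeq340$ eV. These scales are not widely separated, so we do not claim a certified cooling curve for that star.

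## Appendix

**Admissibility in equilibrium.** Let $U=0$ and $V_{\min}=\min V$. Since $V$ has zero spatial mean, $V_{\min}\le0$.

The bosonic ground state is also the ground state without symmetry restrictions. We may therefore use a product trial state, with each particle distributed by the heat kernel $e^{t\Delta}$ around a classical minimizer. Its kinetic energy is at most $CN/t$. Because $\Delta v\le4\pi/|\Lambda|$, smearing raises $V$ by at most $CNt$. Taking $t=r_s^{-1/2}$ gives

$$
E(0)\le r_sV_{\min}+CN\sqrt{r_s}.
$$

Bounding the ideal Bose partition function by its grand-canonical sum at fugacity $(2+T)^{-3/2}$ gives

$$
\ln Z(\beta/2)\le-\tfrac12\beta r_sV_{\min}+CN\ln(2+T).
$$

Convexity gives $\beta E/2\le\ln Z(\beta/2)-\ln Z(\beta)$, and $\ln Z(\beta)\ge-\beta E(0)$. Hence

$$
E(T)\le r_sV_{\min}+CN\big(\sqrt{r_s}+T\ln(2+T)\big).
$$

As $V\ge V_{\min}$ and $V_{\min}\le0$, the last term bounds both the kinetic energy and $r_s\langle V\rangle$. For $T\le\omega_p$ this proves (3) with $\varepsilon=Cr_s^{-1/2}\ln(2+r_s)$.

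**Proof of (7).** Split

$$
\frac{4\pi}{q^2}=\frac{4\pi}{1+q^2}+\frac{4\pi}{q^2(1+q^2)} .
$$

The first term is the transform of the periodized Yukawa potential $v_Y\ge e^{-|x|}/|x|$. The second gives a potential $v_1$ with $v_1(0)\le C$. Accounting for the omitted zero mode,

$$
2V=\sum_{i\ne j}v_Y(x_{ij})+\frac1{|\Lambda|}\sum_{q\ne0}\frac{4\pi|n_q|^2}{q^2(1+q^2)}-\frac{4\pi N(N-1)}{|\Lambda|}-Nv_1(0).
$$

The last two terms are $O(N)$. Taking expectations and using (3) gives (7).
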